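\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[]{Level Sets of Harmonic Sums, Entropy on the $p$-adic Tree and a Subpolynomial Bound in the Eswarathasan--Levine Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$ let $J_p$ be the set of positive integers $n$ such that $p$ divides the numerator of
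$H_n=1+\frac12+\dots+\frac1n$. Eswarathasan and Levine conjectured in 1991 that $J_p$ is always finite.
It is known that the number of its elements up to $x$ is bounded by a power of $x$ with exponent a little
larger than $2/3$. Here the exponent is reduced to zero for every prime: the number is at most
$x^{30p/\log\log x}$ for all large $x$. The estimate holds for every residue class of $H_n$ modulo $p\Z_p$
and in every interval of length $x$, and it extends to alternating and higher order harmonic sums.
The proof combines Hensel's lemma with an entropy inequality for base $p$ digits, summed over dyadic scales.
Finiteness of $J_p$ is not proved.
\end{abstract}

\maketitle

\tableofcontents

\section{Background and Motivation}\label{Start}

We give a method for counting the integers at which a harmonic sum takes a prescribed value modulo a fixed
prime $p$. The basic example is the set
\begin{equation}
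  J_p=\{n\geq 1: H_n\in p\Z_p\},\qquad H_n=\sum_{k=1}^n\frac1k ,
\end{equation}
and we write $J_p(x)=J_p\cap[1,x]$. Our main conclusion is that for every prime $p$
\begin{equation}\label{headline}
  |J_p(x)|\leq x^{30p/\log\log x},\qquad x\geq x_0(p).
\end{equation}
In particular $|J_p(x)|=O_{p,\varepsilon}(x^{\varepsilon})$ for every $\varepsilon>0$.

Eswarathasan and Levine \cite{EL} showed that $J_p$ can be generated one base $p$ digit at a time, and
conjectured that it is finite. Boyd \cite{Bo} confirmed this for all but three of the primes below $550$,
and supported the conjecture by modelling the digits as a critical branching process. The computations have
since been taken much further \cite{CCG}. Bounds valid for every prime were found by Sanna \cite{Sa} and by
Wu and Chen \cite{WC}. Theirs are the best general results known to us, and are shown in Table \ref{bounds}.
Both rest on the fact that an element of $J_p$ can be continued by $O(p^{2/3})$ digits. A bound greater than
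one on the number of continuations always leaves a positive power of $x$, so (\ref{headline}) requires a
relation between digits which are far apart.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Bound for $|J_p(x)|$ & Range & Reference\\ \hline
$129\,p^{2/3}x^{0.765}$ & $x\geq 1$ & \cite{Sa}\\ \hline
$3\,x^{2/3+1/(25\log p)}$ & $x\geq 1$ & \cite{WC}\\ \hline
$x^{30p/\log\log x}$ & $x\geq x_0(p)$ & Corollary \ref{ELbound}\\ \hline
\end{tabular}
\vskip0.3cm
\caption{Upper bounds which hold for every prime $p$.}\label{bounds}
\end{table}

The argument has the following parts.

(A)
Suppose that $n,n'\in J_p$ share an initial string of digits and then separate. The $s$ digits of $n$ and of
$n'$ which follow the separation nearly determine the $s$ digits which precede it
(Proposition \ref{determine}). The reason is that the common string is an approximate zero of a $p$-adic
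analytic function built from the later digits.

(B)
This determination can fail near a multiple zero, but for a given pair it fails badly at only $O(p)$
dyadic scales $s$ (Lemma \ref{summable}).

(C)
Choose an element at random and let $h(s)$ be the entropy of $s$ consecutive digits. If the set grows like
$e^{\theta M}$ with the number $M$ of digits, then (A) gives, apart from error terms,
\begin{equation}\label{model}
  h(2s)+\theta s\leq 2h(s).
\end{equation}
The exact statement is Proposition \ref{twobranch}.

(D)
By (\ref{model}) the ratio $h(s)/s$ falls by $\theta/2$ whenever $s$ is doubled. This ratio lies between $0$
and $\log p$, which forces $\theta=O_p(1/\log M)$ (Proposition \ref{scales}).

Some of the tools have precedents in other subjects. The passage to a uniformly branching subtree is standard
in fractal geometry, see Bourgain \cite{Bg} and Shmerkin \cite{Sh}. The telescoping in (D) is an entropy
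decrement argument of the kind used by Tao \cite{Ta}. Part (A) may be regarded as a $p$-adic counterpart of
the transversality of pairs of branches for expanding circle maps, as in Tsujii \cite{Ts} and in the zero
entropy theorem of Gao and Shen \cite{GS}. No result of these papers is assumed. We use only the lemma of
Hensel, the theorem of Strassmann and the elementary properties of Shannon entropy.

Parts (A) and (B) occupy Section \ref{Calculus}, where we treat a general class of harmonic sums.
Part (C) is carried out in Section \ref{Trees} and part (D) in Section \ref{Scales}. In Section \ref{Harmonic}
we deduce the general bound, Proposition \ref{main}, and specialise it to the harmonic numbers.

\section{Differences of Harmonic Sums}\label{Calculus}

Throughout we fix a prime $p$, an integer $r\geq1$ and a function $\chi:\Z\to\Z_p^{\times}$ of period $Q$.
The $p$-adic valuation is denoted by $v$, with $v(p)=1$ and $v(0)=\infty$. We set
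\begin{equation}
  S(n)=\sum_{k=1}^{n}\frac{\chi(k)}{k^{r}},\quad n\geq 0,\qquad\qquad \kappa=r+p,\qquad K=p(r+3p).
\end{equation}

\begin{definition}
A set $\A\subset\Z_{\geq0}$ is a {\it level set} if $S(n)-S(n')\in p\Z_p$ for all $n,n'\in\A$.
\end{definition}

We need two classical facts about a power series $F(X)=\sum_k f_kX^k$ with $f_k\in\Z_p$ and $f_k\to0$,
for which see \cite{Ro}.
\begin{enumerate}
\item
{\it Hensel's lemma.} If $m\in\Z_p$ and $v(F(m))>2v(F'(m))$, then $F$ has a zero $\xi\in\Z_p$ with
$v(m-\xi)\geq v(F(m))-v(F'(m))$.
\item
{\it Strassmann's theorem.} If $F\neq0$, the number of its zeros in $\Z_p$ is at most the largest $k$ for which
$v(f_k)$ is minimal.
\end{enumerate}

For the rest of this section let $n>n'$ be two elements of a level set. Let $w\geq1$ be the least integer with
$\lfloor n/p^w\rfloor=\lfloor n'/p^w\rfloor$, and write
\begin{equation}\label{split}
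  n=p^wm+a,\qquad n'=p^wm+a',\qquad 0\leq a'<a<p^w .
\end{equation}
We regard $a$ and $a'$ as strings of $w$ digits. Their leading digits $d$ and $d'$ satisfy $0\leq d'<d\leq p-1$.
Every integer $i$ with $a'<i\leq a$ is uniquely of the form $i=p^{w-l}u$ with $1\leq l\leq w$ and $p\nmid u$.
With this notation we define, for $\nu\geq1$ and $1\leq s\leq w$,
\begin{equation}
  G_{\nu,s}(X)=\sum_{\substack{a'<i\leq a\\ l\leq s}}\chi(p^wm+i)\,\frac{p^{(l-1)\nu}}{(u+p^lX)^{\nu}},
  \qquad G_\nu=G_{\nu,w}.
\end{equation}
These are power series in $pX$ with coefficients in $\Z_p$. Directly from the definition we have
\begin{gather}
  G_{\nu,s}'=-\nu p\,G_{\nu+1,s}, \label{deriv}\\
  G_{\nu,s}\equiv G_\nu \pmod{p^{\nu s}} . \label{trunc}
\end{gather}
Moreover $G_r(m)=p^{(w-1)r}\left(S(n)-S(n')\right)$, so that
\begin{equation}\label{small}
  v(G_r(m))\geq (w-1)r+1\geq w .
\end{equation}

\begin{lemma}\label{unit}
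Any $p-1$ consecutive positive integers include a $\nu$ such that $G_{\nu,s}(x)$ is a unit for all $x\in\Z_p$
and all $1\leq s\leq w$.
\end{lemma}
\begin{proof}
Only the terms with $l=1$ survive modulo $p$, so
\begin{equation*}
  G_{\nu,s}(x)\equiv\sum_{u=d'+1}^{d}\chi(p^wm+p^{w-1}u)\,u^{-\nu}\pmod p .
\end{equation*}
The sum has between $1$ and $p-1$ terms, the $u$ are distinct non-zero residues, and the coefficients are
units. By the Vandermonde determinant it cannot vanish modulo $p$ for $p-1$ consecutive values of $\nu$.
\end{proof}

\begin{definition}
Let $\Xi_s\subset\Z_p$ consist of $0$ together with the zeros in $\Z_p$ of the functions $G_{\nu,s}$ for
$r\leq\nu\leq r+p-2$.
\end{definition}

\begin{lemma}\label{zeros}
We have $|\Xi_s|\leq K$. The set $\Xi_s$ is determined by $s$, $w$, the residue of $m$ modulo $Q$, and the
first $s$ digits of $a$ and of $a'$.
\end{lemma}
\begin{proof}
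Let $r\leq\nu\leq r+p-2$. By (\ref{deriv}) the coefficient of $X^k$ in $G_{\nu,s}$ is
\begin{equation*}
  (-p)^k\binom{\nu+k-1}{k}G_{\nu+k,s}(0),
\end{equation*}
which has valuation at least $k$. By Lemma \ref{unit} the last factor is a unit for some $k\leq p-2$. The
binomial coefficient is at most $2^{\nu+k-1}$, so for this $k$ the valuation is at most $2k+\nu-1\leq r+3p$.
Hence the minimal valuation is not attained at any index beyond $r+3p$. Strassmann's theorem now gives
$|\Xi_s|\leq1+(p-1)(r+3p)\leq K$.

The indices $i$ occurring in $G_{\nu,s}$ are the numbers $p^{w-s}i'$ with
$\lfloor a'/p^{w-s}\rfloor<i'\leq\lfloor a/p^{w-s}\rfloor$, and $m$ enters only through $\chi$. This proves the
second assertion.
\end{proof}

The accuracy with which $\Xi_s$ locates $m$ is governed by the valuations
\begin{equation}
  e_i=v(G_{r+i}(m)),\qquad 1\leq i\leq p-1 .
\end{equation}
They do not depend on $s$, and by Lemma \ref{unit} at least one of them is zero.

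\begin{definition}\label{loss}
For $4\kappa<s\leq w$ the {\it loss} of the pair $n,n'$ at scale $s$ is the integer
\begin{equation*}
  L(s)=\begin{cases}
     e_1+\kappa & \text{if } e_1<s/4,\\
     s & \text{if } e_1\geq s/4 \text{ and } s/4\leq e_i<2s \text{ for some } i,\\
     0 & \text{otherwise.}
  \end{cases}
\end{equation*}
In all cases $0\leq L(s)\leq s$.
\end{definition}

\begin{proposition}\label{determine}
For $4\kappa<s\leq w$ there is a $\xi\in\Xi_s$ such that $m\equiv\xi\pmod{p^{s-L(s)}}$.
\end{proposition}
\begin{proof}
Note that $v(\nu p)\leq\kappa$ for $r\leq\nu\leq r+p-2$. We take the three cases of Definition \ref{loss} in turn.

In the first case put $F=G_{r,s}$. By (\ref{trunc}) and (\ref{small}) we have $v(F(m))\geq s$. By (\ref{trunc})
we also have $v(G_{r+1,s}(m))=e_1$, so (\ref{deriv}) gives $v(F'(m))\leq e_1+\kappa<s/2$. Hensel's lemma supplies
a zero $\xi$ with $v(m-\xi)\geq s-e_1-\kappa$.

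In the second case the modulus is $1$ and we take $\xi=0$.

In the third case every $e_i$ is either less than $s/4$ or at least $2s$, and $e_1\geq2s$. Since one of the
$e_i$ vanishes, there is an index $1\leq i\leq p-2$ with $e_i\geq2s$ and $e_{i+1}<s/4$. Put $F=G_{r+i,s}$. As
$r+i\geq2$, (\ref{trunc}) gives $v(F(m))\geq2s$, and as before $v(F'(m))\leq e_{i+1}+\kappa<s/2$. Hensel's lemma
supplies a zero $\xi$ with $v(m-\xi)\geq s$.
\end{proof}

The loss may be total at an individual scale, but its relative size has a bounded sum over dyadic scales.

\begin{lemma}\label{summable}
Let $T\geq1$ and let $j$ run over a set of powers of $2$. For each $j$ let $s_j$ be an integer with
$4\kappa<s_j\leq w$ and $jT/2<s_j\leq jT$. Then
\begin{equation}
  \sum_j\frac{L(s_j)}{jT}\leq 4p-3 .
\end{equation}
\end{lemma}
\begin{proof}
A term belonging to the first case of Definition \ref{loss} equals $(e_1+\kappa)/(jT)$ and is less than $1/2$.
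Such terms lie in a geometric progression of ratio $1/2$, so their sum is at most $1$. A term belonging to the
second case is at most $1$, and it requires $e_i/2<jT<8e_i$ for some $i$. For each of the $p-1$ indices $i$ this
allows at most four values of $j$.
\end{proof}

\section{Uniform Trees and their Entropy}\label{Trees}

We now group the digits. Let $N,T$ be positive integers and put
\begin{equation}
  M=NT,\qquad b=T\log p .
\end{equation}
In this section and the next we assume that
\begin{equation}\label{large}
  T>4\kappa,\qquad 4QKM^2\leq p^T .
\end{equation}
By a {\it block} we mean the set of integers in an interval $[Ap^M,(A+1)p^M)$ with $A\in\Z_{\geq0}$. An element of
a given block is specified by its last $M$ digits, whose positions we number $1,\dots,M$ starting from the most
significant. The digits in the positions $(t-1)T+1,\dots,tT$ form its $t$-th {\it letter}. Thus the elements of
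the block are the words of length $N$ over an alphabet of size $p^T=e^b$.

\subsection{Uniform subsets}

\begin{definition}
A non-empty subset $\U$ of a block is {\it uniform}, with branching numbers $R_1,\dots,R_N$, if for each $t$ every
prefix of $t-1$ letters which occurs in $\U$ has exactly $R_t$ extensions by one letter which occur in $\U$.
We call $t$ a {\it branching level} if $R_t\geq2$.
\end{definition}

The next lemma is a version of the regularisation used in \cite{Bg,Sh}.

\begin{lemma}\label{regular}
Every non-empty subset $\A$ of a block contains a uniform set $\U$ with $|\U|\geq(1+b)^{-N}|\A|$.
\end{lemma}
\begin{proof}
We prune the levels in the order $t=N,N-1,\dots,1$. When level $t$ is reached, all surviving prefixes of length
$t$ have the same number of completions. Let $c_R$ be the number of surviving prefixes of length $t-1$ with at
least $R$ extensions. The number of surviving prefixes of length $t$ is then $c=\sum_{R\leq p^T}c_R$. Since
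$\sum_{R\leq p^T}1/R\leq1+b$, some $R$ satisfies $Rc_R\geq c/(1+b)$. Retain these $c_R$ prefixes, exactly $R$
extensions of each, and all the completions of those extensions. This makes level $t$ uniform, preserves the later
branching numbers, and keeps a proportion at least $1/(1+b)$ of the words.
\end{proof}

\subsection{The two-branch inequality}

Let $\U$ be a uniform level set in a block, and let $Y=(Y_1,\dots,Y_N)$ be a uniformly distributed random element
of $\U$. For integers $t\notin[1,N]$ we put $Y_t=0$ and $R_t=1$. We write $\Ent$ for Shannon entropy with natural
logarithms. For $t\in\Z$ and $j\geq1$ define
\begin{gather}
  h_t(j)=\Ent(Y_{t+1},\dots,Y_{t+j}),\qquad g_t(j)=\sum_{i=t+1}^{t+j}\log R_i,\\
  D_t(j)=2h_t(j)-h_{t-j}(2j).
\end{gather}
Both $h_t(j)$ and $g_t(j)$ lie in $[0,jb]$, and for fixed $j$ they vanish for all but finitely many $t$.
Subadditivity of entropy gives
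\begin{equation}\label{trivial}
  D_t(j)\geq h_t(j)-h_{t-j}(j).
\end{equation}
Let $\tau_t\geq1$ be the distance from $t$ to the first branching level greater than $t$, with $\tau_t=\infty$ if
there is none.

\begin{definition}
The integer $t$ is {\it active at scale $j$} if $\tau_t\leq j$ and $t+j\leq N$.
\end{definition}

\begin{proposition}\label{twobranch}
There are numbers $\lambda_t(j)\geq0$, defined when $j$ is a power of $2$ and $t$ is active at scale $j$, such that
\begin{equation}\label{key}
  D_t(j)\geq g_t(j)-b\left[1+2\tau_t+j\lambda_t(j)\right],
\end{equation}
and such that $\sum_j\lambda_t(j)\leq4p-3$ for every $t$.
\end{proposition}
\begin{proof}
Fix $t$ with $\tau=\tau_t<\infty$, and let $u=t+\tau$ be the next branching level. Given $Y$, choose $Y'$ uniformly
among the words of $\U$ which agree with $Y$ before the $u$-th letter and differ from it at that letter. This
relation between words is symmetric, and every word has the same number of partners. Hence $Y'$ is also uniformly
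distributed on $\U$. The two words represent distinct elements of a level set, to which we attach the quantities
$w$, $m$, $\Xi_s$ and $L(s)$ of Section \ref{Calculus}. The pair $Y,Y'$ does not depend on $j$.

Let $t$ be active at scale $j$, and put
\begin{equation*}
  P=(Y_{t-j+1},\dots,Y_t),\qquad V=(Y_{t+1},\dots,Y_{t+j}),\qquad V'=(Y'_{t+1},\dots,Y'_{t+j}).
\end{equation*}
Conditionally on $Y$, the string $V'$ is uniformly distributed on $(R_u-1)R_{u+1}\cdots R_{t+j}$ values. Since
$R_i=1$ for $t<i<u$ and $R_u-1\geq R_u/2$, we obtain
\begin{equation*}
  \Ent(P,V,V')\geq\Ent(P,V)+\Ent(V'\mid Y)\geq h_{t-j}(2j)+g_t(j)-\log2 .
\end{equation*}
On the other hand $V$ and $V'$ have the same distribution, so
$\Ent(P,V,V')\leq2h_t(j)+\Ent(P\mid V,V')$. Therefore
\begin{equation}\label{compare}
  D_t(j)\geq g_t(j)-\log2-\Ent(P\mid V,V').
\end{equation}
If $j\leq2\tau$ then $\Ent(P\mid V,V')\leq jb\leq2\tau b$, and (\ref{key}) holds with $\lambda_t(j)=0$.

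Suppose now that $j>2\tau$, and let $s=(j-\tau)T$. Then $jT/2<s\leq jT$ and $s\geq T>4\kappa$. The two words have
exactly $\sigma=M-w$ initial digits in common, where
\begin{equation}\label{sigma}
  tT\leq(u-1)T\leq\sigma<uT .
\end{equation}
It follows that $\sigma+s<(t+j)T\leq M$. Thus $s\leq w$, and the digits of both words in the positions
$\sigma+1,\dots,\sigma+s$ are contained in $V$ and $V'$.

Fix a total order on $\Z_p$, and let $\xi$ be the first element of $\Xi_s$ which satisfies the conclusion of
Proposition \ref{determine}. Let $Z$ be the random variable which records $w$, the residue of $m$ modulo $Q$, the
loss $L(s)$, and the rank of $\xi$ in $\Xi_s$. It takes at most $M\cdot Q\cdot(M+1)\cdot K$ values, so by
(\ref{large})
\begin{equation}\label{side}
  \Ent(Z)+\log2\leq\log(4QKM^2)\leq b .
\end{equation}
By Lemma \ref{zeros} the triple $(V,V',Z)$ determines $\Xi_s$, hence $\xi$, and hence $m$ modulo $p^{s-L(s)}$.
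It therefore determines the digits of $Y$ whose positions lie in $(\sigma-s+L(s),\sigma]$. The digits of $P$ have
positions in $((t-j)T,tT]$, and those with non-positive positions are constant. By (\ref{sigma}) the number of
digits of $P$ left undetermined is at most
\begin{equation*}
  uT-s+L(s)-(t-j)T=2\tau T+L(s).
\end{equation*}
Consequently
\begin{equation*}
  \Ent(P\mid V,V')\leq\Ent(Z)+\Ent(P\mid V,V',Z)\leq\Ent(Z)+2\tau b+\E[L(s)]\log p .
\end{equation*}
Together with (\ref{compare}) and (\ref{side}) this gives (\ref{key}) with $\lambda_t(j)=\E[L(s)]/(jT)$.
Finally, we apply Lemma \ref{summable} to each value of the pair $Y,Y'$ and take expectations, which gives
$\sum_j\lambda_t(j)\leq4p-3$.
\end{proof}

\section{Summation over Scales}\label{Scales}

It remains to sum (\ref{key}) over positions and scales. Long stretches without branching need some attention,
because the term $\tau_t$ is large near them and only (\ref{trivial}) is available inside them. We shall see that
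the total cost of such a stretch, over all scales, is proportional to its length.

\begin{proposition}\label{scales}
Assume (\ref{large}) and $N\geq2$. Every uniform level set $\U$ in a block satisfies
\begin{equation}
  \log|\U|\leq(8p+26)\,\frac{Nb}{\log_2N}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $|\U|>1$. Let $u_1<\dots<u_k$ be the branching levels. Put $u_0=-N$ and
$\gamma_i=u_i-u_{i-1}$ for $1\leq i\leq k$, so that $\gamma_1>N$ and $\sum_i\gamma_i\leq2N$. Let $j\leq N$ be a power
of $2$, and set
\begin{equation*}
  \Phi(j)=\frac1j\sum_{t\in\Z}h_t(j),\qquad
  \Gamma(j)=\sum_{i=1}^{k}\min(\gamma_i,j)^2,\qquad
  \Lambda(j)=\sum_{t\ \text{active}}\lambda_t(j).
\end{equation*}
With $\Phi(2j)$ defined by the same formula, we have
\begin{equation}\label{telescope}
  \sum_{t\in\Z}D_t(j)=2j\left[\Phi(j)-\Phi(2j)\right].
\end{equation}

Consider first the active $t$. They lie in $[1-j,N-j]$, so there are at most $N$ of them. Those in
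$[u_{i-1},u_i)$ have distinct values $\tau_t=u_i-t\leq\min(\gamma_i,j)$, and so the sum of $\tau_t$ over all active
$t$ is at most $\Gamma(j)$. Next, $\sum_{t\in\Z}g_t(j)=j\log|\U|$ because $|\U|=R_1\cdots R_N$. An inactive $t$ with
$g_t(j)\neq0$ must satisfy $N-j<t<N$, and such $t$ contribute at most $j^2b$ to this sum. Hence (\ref{key}) yields
\begin{equation}\label{active}
  \sum_{t\ \text{active}}D_t(j)\geq j\log|\U|-b\left[j^2+N+2\Gamma(j)+j\Lambda(j)\right].
\end{equation}

Now consider the inactive $t$. They form the union of the intervals $(-\infty,u_1-j)$, $[u_{i-1},u_i-j)$ for
those $i\geq2$ with $\gamma_i>j$, and $[\min(u_k,N-j+1),\infty)$. This set is therefore a disjoint union of at most
$1+\#\{i:\gamma_i>j\}\leq1+\Gamma(j)/j^2$ intervals. On any one interval the sum of $h_t(j)-h_{t-j}(j)$ telescopes,
leaving at most $j$ negative terms, each of size at most $jb$. So (\ref{trivial}) yields
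\begin{equation}\label{inactive}
  \sum_{t\ \text{inactive}}D_t(j)\geq-b\left[j^2+\Gamma(j)\right].
\end{equation}

Combining (\ref{telescope}), (\ref{active}) and (\ref{inactive}), and dividing by $j$, we arrive at
\begin{equation}\label{onescale}
  \log|\U|\leq2\left[\Phi(j)-\Phi(2j)\right]+b\left[2j+\frac Nj+\frac{3\Gamma(j)}{j}+\Lambda(j)\right].
\end{equation}
We sum this over the powers of two $j=1,2,4,\dots$ not exceeding $N$, of which there are at least $\log_2N$. The
first term on the right telescopes to at most $2\Phi(1)\leq2Nb$. We also have $\sum_j2j\leq4N$ and
$\sum_jN/j\leq2N$. For any $\gamma\geq1$,
\begin{equation*}
  \sum_j\frac{\min(\gamma,j)^2}{j}\leq\sum_{j\leq\gamma}j+\gamma^2\sum_{j>\gamma}\frac1j\leq4\gamma ,
\end{equation*}
whence $\sum_j3\Gamma(j)/j\leq24N$. Lastly, every $t$ which is active at one of these scales lies in $(-N,N)$, so
Proposition \ref{twobranch} gives $\sum_j\Lambda(j)\leq2N(4p-3)$. Altogether
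\begin{equation*}
  \log_2N\cdot\log|\U|\leq Nb\,(2+4+2+24+8p-6)=(8p+26)Nb. \qedhere
\end{equation*}
\end{proof}

\section{Level Sets and the Harmonic Numbers}\label{Harmonic}

\subsection{The general bound}

\begin{proposition}\label{main}
Let $p$ be a prime, let $r\geq1$ be an integer, and let $\chi:\Z\to\Z_p^{\times}$ have period $Q$. There is an
effectively computable $y_0=y_0(p,r,Q)$ such that for every $c\in\Q_p$ and every interval $I\subset[0,\infty)$ of
length $y\geq y_0$,
\begin{equation}
  \#\Big\{n\in I\cap\Z:\ \sum_{k=1}^n\frac{\chi(k)}{k^r}\in c+p\Z_p\Big\}\leq y^{30p/\log\log y}.
\end{equation}
\end{proposition}
\begin{proof}
Let $T$ be the least positive integer with $p^{T^2}>y$, and take $N=T$, so that $M=T^2$. The conditions
(\ref{large}) hold once $y$ is large. The set to be counted is a level set, and $I$ meets at most two blocks. If
$\A$ is its intersection with one of them and is non-empty, then Lemma \ref{regular} and Proposition \ref{scales}
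give
\begin{equation*}
  \log|\A|\leq(8p+26)\log2\cdot\frac{T^2\log p}{\log T}+T\log(1+T\log p).
\end{equation*}
As $y\to\infty$ we have $T^2\log p\sim\log y$ and $\log T\sim\frac12\log\log y$. Since $8p+26\leq21p$, it follows that
\begin{equation*}
  \log(2|\A|)\leq\left(42\log2+o(1)\right)\frac{p\log y}{\log\log y},
\end{equation*}
where the $o(1)$ is effective and depends only on $p$ and $y$. As $42\log2<30$, the result follows.
\end{proof}

\subsection{The case $r=1$, $\chi=1$}

Taking $c=0$ and $I=[0,x]$ gives the estimate announced in Section \ref{Start}.

\begin{corollary}\label{ELbound}
For every prime $p$ and all $x\geq x_0(p)$ we have $|J_p(x)|\leq x^{30p/\log\log x}$. In particular
$\sum_{n\in J_p}n^{-\varepsilon}$ converges for every $\varepsilon>0$.
\end{corollary}

\begin{remark}
The choice $\chi(k)=(-1)^{k-1}$ gives the same bound for the alternating harmonic numbers, which were also studied
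in \cite{WC}. The choice $\chi=1$, $r\geq2$ gives it for the sums $\sum_{k\leq n}k^{-r}$, with $x_0$ depending also
on $r$.
\end{remark}

The uniformity in $c$ determines the exponent of growth of the set of values.

\begin{corollary}
For fixed $p$ the numbers $H_n$ with $n\leq x$ occupy $x^{1+o(1)}$ classes of $\Q_p/p\Z_p$ as $x\to\infty$.
\end{corollary}
\begin{proof}
By Proposition \ref{main} each class is attained at most $x^{o(1)}$ times, and there are $\lfloor x\rfloor$ values
of $n$.
\end{proof}

We can also bound the frequency of cancellation in the denominator. Let $\delta_n$ be the quotient of
$\lcm(1,\dots,n)$ by the denominator of $H_n$ in lowest terms.

\begin{corollary}
For every prime $p$ and every $\varepsilon>0$ there is a $j_0$ such that
\begin{equation}
  \#\{n\leq x:\ p^j\mid\delta_n\}\leq x\,p^{-(1-\varepsilon)j},\qquad j\geq j_0,\quad x\geq1 .
\end{equation}
\end{corollary}
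\begin{proof}
Let $j\geq1$, and suppose that $p^{\ell}\leq n<p^{\ell+1}$ and $p^j\mid\delta_n$. Then $\ell\geq j$ and
$v(H_n)\geq j-\ell$. Put $n_0=\lfloor n/p^{\ell-j+1}\rfloor$, so that $1\leq n_0<p^j$. The terms of $H_n$ whose index
is divisible by $p^{\ell-j+1}$ add up to $p^{j-\ell-1}H_{n_0}$, and all other terms have valuation at least $j-\ell$.
Hence $n_0\in J_p(p^j)$. The number of such $n\leq x$ is therefore at most
\begin{equation*}
  |J_p(p^j)|\sum_{\ell\geq0,\ p^{\ell}\leq x}p^{\ell-j+1}\leq2x\,p^{1-j}\,|J_p(p^j)| ,
\end{equation*}
and Corollary \ref{ELbound} completes the proof.
\end{proof}

We close with what the method leaves open. It does not prove the Eswarathasan--Levine conjecture. All of our
information comes from pairs of branches, so we cannot exclude a single infinite branch of $J_p$, which would
contribute about $\log_px$ elements up to $x$. Nor do we reach a bound by a power of $\log x$. In Proposition
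\ref{determine} two strings of $s$ digits determine only $s$ further digits, and this exact balance is why the
saving in Proposition \ref{scales} is logarithmic. Finally, the argument needs many digits. It says nothing about
the number of $n<p$ in $J_p$, for which the bound $O(p^{2/3})$ of \cite{Sa,WC} is not improved here.

\begin{thebibliography}{99}

\bibitem{Bg}
J.~Bourgain, The discretized sum-product and projection theorems, {\em J. Anal. Math.} 112 (2010), 193--236.

\bibitem{Bo}
D.~W. Boyd, A $p$-adic study of the partial sums of the harmonic series, {\em Experiment. Math.} 3 (1994), 287--302.

\bibitem{CCG}
L.~Carofiglio, G.~Cherubini and A.~Gambini, On Eswarathasan--Levine and Boyd's conjectures for harmonic numbers,
2025.

\bibitem{EL}
A.~Eswarathasan and E.~Levine, $p$-integral harmonic sums, {\em Discrete Math.} 91 (1991), 249--257.

\bibitem{GS}
R.~Gao and W.~Shen, Low complexity of optimizing measures over an expanding circle map, preprint, 2022.

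\bibitem{Ro}
A.~M. Robert, {\em A Course in $p$-adic Analysis}, Graduate Texts in Mathematics 198, Springer, New York, 2000.

\bibitem{Sa}
C.~Sanna, On the $p$-adic valuation of harmonic numbers, {\em J. Number Theory} 166 (2016), 41--46.

\bibitem{Sh}
P.~Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions,
{\em Ann. of Math.} 189 (2019), 319--391.

\bibitem{Ta}
T.~Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations,
{\em Forum Math. Pi} 4 (2016), e8.

\bibitem{Ts}
M.~Tsujii, Fat solenoidal attractors, {\em Nonlinearity} 14 (2001), 1011--1027.

\bibitem{WC}
B.-L. Wu and Y.-G. Chen, On certain properties of harmonic numbers, {\em J. Number Theory} 175 (2017), 66--86.

\end{thebibliography}

\end{document}
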